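# A Short Proof of Pseudo-Deterministic Minimum Cut in $O(m\log^2 n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenneth-Mordoch proved that a canonical minimum cut of a weighted graph can be found with high probability in $O(m\log^2 n)$ time. His proof builds tie-breaking into each case of the Gawrychowski–Mozes–Weimann algorithm. We give a short proof that leaves their subroutines unchanged and adds no data structure. Our algorithm is a single loop: perturb the graph at random, try once to find a minimum cut, and keep the result if it beats the current cut. Each round halves the rank of the current cut with constant probability. The same proof turns any minimum cut algorithm with constant success probability into one that finds a canonical cut with high probability, using $O(\log n)$ calls.

## 1. Introduction

A randomized algorithm is *pseudo-deterministic* [GG11] if, on each input, it returns one fixed *canonical* solution with probability at least $2/3$. We give a simpler proof of the following theorem.

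**Theorem 1** (Kenneth-Mordoch [Ken26, Theorem 1.1]). *There is a randomized algorithm that, given a weighted undirected graph with $n$ vertices and $m$ edges, returns a canonical minimum cut in $O(m\log^2 n)$ time with high probability.*

"With high probability" means with probability at least $1-n^{-d}$, for any constant $d$ fixed in advance.

### Previous results

Karger [Kar00] showed how to find *some* minimum cut with high probability in $O(m\log^3 n)$ time. Gawrychowski, Mozes and Weimann [GMW20] improved this to $O(m\log^2 n)$. Henzinger, Li, Rao and Wang [HLRW24] gave a deterministic algorithm with a larger polylogarithmic factor.

Agarwala and Varma [AV26] initiated the pseudo-deterministic study of the problem. They find a canonical minimum cut with probability $2/3$ using $O(\log n\log\log n)$ calls to any randomized minimum cut algorithm. Their reduction is a binary search guided by a uniqueness test. Amplifying each step to high probability raises the number of calls to $O(\log^2 n)$.

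Kenneth-Mordoch [Ken26] observed that the cactus algorithm of He, Huang and Saranurak [HHS24] gives $O(m\log^3 n)$ time. He then proved Theorem 1 by modifying all three cases of the main subroutine of [GMW20]. That proof uses range-minimum structures, two link-cut trees with tuple costs, a further case analysis for descendant cuts, and a modified reduction to the "bipartite problem" of [GMW20].

A recent preprint of Gholami and Hajiaghayi [GH26] announces a linear-time minimum cut algorithm with constant success probability. Combining it with [AV26] would also give Theorem 1, but that route rests on a much stronger minimum cut result. Our proof does not use it.

### What is new

The proof has two ideas.

1. **Random descent.** A suitable random perturbation makes the minimum cut a uniformly random choice among the tied solutions that precede the current one. A failed attempt to find that cut only wastes a round. So we need no binary search, no uniqueness test, and no amplification of individual calls.
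2. **One tree packing serves all rounds.** Every minimum cut of a perturbed graph is a minimum cut of the input graph. A round therefore needs only one random tree from a packing computed once.

The first idea also improves the black-box reduction of [AV26].

**Theorem 2.** *Suppose an algorithm finds some minimum cut of a weighted graph with probability at least $2/3$. Then, for every $\delta\in(0,1)$, a canonical minimum cut can be found with probability at least $1-\delta$ using $\lceil 12\ln(2n/\delta)\rceil$ calls to it, plus $O(m+n)$ time per call. Each call is on a graph with $n$ vertices, fewer than $m+n$ edges, and weights that are $O(\log n)$ bits longer than the input weights.*

Several ingredients come from earlier work. Breaking ties with a light star, and Lemma 3 below, are from [AV26]. Making an optimum unique with random weights goes back to [MVV87]. The rank-halving argument is the familiar one for randomized selection [Hoa61].

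## 2. Conventions and the two cited facts

Let $G$ have vertex set $V=\{0,1,\dots,n-1\}$, with $n\ge2$. As in [GMW20], weights are positive integers that fit in a machine word. Section 6 treats real weights and disconnected graphs. Until then $G$ is connected, so $m\ge n-1$.

We identify a cut with its side that avoids vertex $0$. Thus a *cut* is a nonempty set $X\subseteq V\setminus\{0\}$. Its value $c(X)$ is the total weight of the edges with exactly one end in $X$. A cut *2-respects* a spanning tree if at most two edges of the tree cross it.

We use the two halves of the ordinary minimum cut algorithm of [Kar00, GMW20].

**Fact A** (tree packing; [GMW20, proof of Theorem 3], following [Kar00]). *In $O(m\log^2 n)$ time, a randomized algorithm computes a list of spanning trees of $G$, possibly with repetitions. For each fixed minimum cut of $G$, with high probability, that cut 2-respects at least $1/8$ of the trees in the list.*

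This list is the packing built in the cited proof, before its final step samples $O(\log n)$ trees. The fraction $1/8$ is stated there explicitly.

**Fact B** ([GMW20, Theorem 7]). *Given a weighted graph with $n$ vertices and $m$ edges, and a spanning tree $T$, a deterministic algorithm finds in $O(m\log n)$ time a cut of least value among the cuts that 2-respect $T$.*

Neither fact says anything about canonical solutions. In particular, the algorithm of Fact B may break ties arbitrarily.

## 3. The canonical cut

Define
$$\operatorname{key}(X)=\bigl(c(X),\ |X|,\ \max X\bigr),$$
and compare keys lexicographically. Call a minimum cut a *candidate* if it has the fewest vertices among all minimum cuts.

**Lemma 3** ([AV26]). *Distinct candidates are disjoint.*

*Proof.* Let $\lambda$ be the minimum cut value. Suppose that distinct candidates $A$ and $B$ intersect. Then $A\cap B$ and $A\cup B$ are both cuts, and submodularity of the cut function gives
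$$c(A\cap B)\le c(A)+c(B)-c(A\cup B)\le\lambda .$$
So $A\cap B$ is a minimum cut. Since $|A|=|B|$ and $A\ne B$, it has fewer vertices than $A$, a contradiction. ∎

We can therefore list the candidates as $A_0,A_1,\dots,A_{r-1}$, where $r<n$ and
$$\max A_0<\max A_1<\dots<\max A_{r-1}.$$
Their keys increase strictly in this order, and every other cut has a larger key than all of them. Hence $A_0$ is the unique cut of least key. It depends only on the input, and it is our **canonical minimum cut**.

## 4. Random descent

The algorithm has two parameters: a number of rounds $R$, and a randomized procedure $\mathrm{Solve}$ that returns a cut.

> Set $S\leftarrow\{1\}$. Repeat the following $R$ times, then output $S$.
>
> 1. For each vertex $v$ with $0<v<\max S$, draw $\rho(v)$ independently and uniformly from $\{1,\dots,n^2\}$. For each vertex $v\ge\max S$, set $\rho(v)=n^3$.
> 2. Form $H$ from $G$ by multiplying every weight by $n^5$ and then adding, for each $v\neq0$, an edge $\{0,v\}$ of weight $n^4+\rho(v)$. Merge parallel edges by adding their weights.
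> 3. Let $X\leftarrow\mathrm{Solve}(H)$. If $\operatorname{key}(X)<\operatorname{key}(S)$, set $S\leftarrow X$.

Keys are always evaluated in $G$. Apart from the call to $\mathrm{Solve}$, a round takes $O(m+n)$ time.

Write $\rho(X)=\sum_{v\in X}\rho(v)$. The value of a cut $X$ in $H$ is
$$n^5c(X)+n^4|X|+\rho(X).$$
Since $|X|\le n-1$, we have $\rho(X)<n^4$ and $n^4|X|+\rho(X)<n^5$. So the values in $H$ order the cuts lexicographically by $(c(X),|X|,\rho(X))$. In particular,

$$\text{the minimum cuts of } H \text{ are exactly the candidates } A_i \text{ that minimize } \rho(A_i). \tag{$*$}$$

**Lemma 4.** *Suppose that, for every graph $H$ that step 2 can produce, $\mathrm{Solve}(H)$ returns a minimum cut of $H$ with probability at least $p$, using fresh randomness. Then the output is $A_0$ with probability at least $1-2n\,e^{-pR/8}$.*

*Proof.* Define the *rank* of $S$ to be $j$ if $S=A_j$, and $2n$ if $S$ is not a candidate. The key of $S$ never increases, so neither does its rank. We claim that in every round, whatever happened before, the rank drops to at most half its value with probability at least $p/4$.

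This is trivial if the rank is $0$. If $S$ is not a candidate, then by $(*)$ the cut $X$ is a candidate with probability at least $p$. In that event the rank drops from $2n$ to less than $n$.

Now let $S=A_j$ with $j\ge1$.

- If $i\ge j$, then $A_i$ contains a vertex $v\ge\max S$, so $\rho(A_i)\ge n^3$.
- If $i<j$, then every vertex of $A_i$ is less than $\max S$, so $\rho(A_i)\le(n-1)n^2<n^3$.

By $(*)$, the minimum cuts of $H$ lie among $A_0,\dots,A_{j-1}$.

These sets are disjoint and have equal size. Hence the sums $\rho(A_0),\dots,\rho(A_{j-1})$ are **independent and identically distributed**. Any two of them are equal with probability at most $1/n^2$, as one sees by fixing all summands but one. So all $j$ sums are distinct with probability at least $1-\binom j2/n^2\ge1/2$.

By symmetry, each $A_i$ with $i<j$ is therefore the unique minimum cut of $H$ with probability at least $1/(2j)$. These events are disjoint, and $\lceil j/2\rceil$ indices satisfy $0\le i<j/2$. So with probability at least $1/4$, the graph $H$ has a unique minimum cut $A_i$ with $i<j/2$. Given any such $H$, $\mathrm{Solve}$ returns $A_i$ with probability at least $p$, and step 3 accepts it. This proves the claim.

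Each round thus multiplies the expected rank by at most $1-p/8$. The initial rank is at most $2n$, and the rank is a nonnegative integer that is zero only for $A_0$. By Markov's inequality, after $R$ rounds,
$$\Pr[S\ne A_0]\le 2n(1-p/8)^R\le 2n\,e^{-pR/8}. \qquad ∎$$

## 5. Proofs of the theorems

**Proof of Theorem 1.** Apply Fact A to $G$ once. There are fewer than $n$ candidates. By a union bound, with probability at least $1-n^{-d}/2$, every candidate 2-respects at least $1/8$ of the trees in the list. Fix a list with this property.

Implement $\mathrm{Solve}(H)$ by choosing a uniformly random tree $T$ from the list and applying Fact B to $H$ and $T$. This is allowed because $H$ contains every edge of $G$, so $T$ is a spanning tree of $H$.

Fix $H$ and a minimum cut $Y$ of $H$. By $(*)$, $Y$ is a candidate, so it 2-respects $T$ with probability at least $1/8$. When it does, Fact B returns a minimum cut of $H$. Thus Lemma 4 applies with $p=1/8$. With $R=\lceil64\ln(4n^{d+1})\rceil$, the loop fails with probability at most $n^{-d}/2$. Overall, the output is $A_0$ with probability at least $1-n^{-d}$.

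The packing takes $O(m\log^2 n)$ time. Each $H$ has at most $m+n-1\le2m$ edges, and its weights fit in $O(1)$ words. So each of the $O(\log n)$ rounds takes $O(m\log n)$ time, and the total is $O(m\log^2 n)$. ∎

**Proof of Theorem 2.** Use the given algorithm as $\mathrm{Solve}$, replacing any output that is not a cut by $\{1\}$. Apply Lemma 4 with $p=2/3$ and $R=\lceil12\ln(2n/\delta)\rceil$. ∎

## 6. Remarks

**Disconnected graphs.** First delete any edges of weight zero. If the graph is then disconnected, the candidates are the smallest components among those avoiding vertex $0$. A graph search finds $A_0$ in linear time.

**Real weights.** Our reduction uses integrality only in the scaling by $n^5$. For real weights, give each original edge $e$ the weight $(w(e),0)$ and each star edge the weight $(0,n^4+\rho(v))$. Add pairs componentwise and compare them lexicographically. Then $(*)$ still holds. The algorithm of Fact B only adds, subtracts and compares weights, so it runs on pairs with constant overhead. Theorem 1 therefore holds for real weights in any model in which Fact A does.

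**Fair coins.** To sample exactly from fair bits, replace $n$ in the weights of steps 1 and 2 by the power of two in $[n,2n)$. The proof is unchanged.

**Faster solvers.** For $\delta=n^{-d}$, Theorem 2 makes $O(\log n)$ calls, the same order as ordinary amplification to high probability. With the linear-time algorithm announced in [GH26], it gives a canonical minimum cut with high probability in $O((m+n)\log n)$ time.

**Contractions.** Theorem 1 leaves the choice of canonical cut free. Our choice differs from that of [Ken26], which minimizes $(c(X),\min X,|X|)$. The dynamic, streaming and cut-query applications in [Ken26] rely on recovering the canonical cut from any contraction that preserves it. Our cut has this property too.

**Corollary 5.** *Let $G'$ be obtained from $G$ by contracting the classes of a partition of $V$, and let $G'$ have $m'$ edges. Suppose that $A_0$ is a union of classes. Given only $G'$ and the partition, one can find $A_0$ with high probability in $O((m'+n)\log^2 n)$ time.*

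*Proof.* Build a graph $\widehat G$ on $V$ as follows. Choose a representative of each class, and place the edges of $G'$ between the representatives. Join every other vertex to its representative by an edge heavier than the total weight of $G'$.

A cut that splits no class has the same key in $\widehat G$ as in $G$. A cut that splits a class has value greater than $c(A_0)$ in $\widehat G$. So $A_0$ is also the cut of least key in $\widehat G$. Run the algorithm of Theorem 1 on $\widehat G$. ∎
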